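\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Optimal inequalities for $7$-cores and $t$-cores]
{Optimal Inequalities for $7$-cores and for $t$-cores with extreme BG-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_t(n)$ be the number of $t$-cores of $n$. Berkovich and Yesilyurt proved that $a_7(2n+2)\ge 2a_7(n)$ and $a_7(4n+6)\ge 10a_7(n)$, along with two inequalities involving the BG-rank. For $n\geq 1$, Kim raised these constants to the conjectured values $3$ and $15$. We find the best constant in $a_7(mn+2m-2)\ge c\,a_7(n)$ for every $m$, both for $n\ge0$ and for $n\ge1$. For example,
\[
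a_7(mn+2m-2)\ge a_7(2m-2)a_7(n)\quad(n\ge0),\qquad
a_7(2n+2)\ge\tfrac{15}{4}a_7(n)\quad(n\ge1).
\]
We also give sharp forms of the BG-rank inequalities. We then extend all four inequalities to general $t$ and find two-term asymptotics for the best constants as $t\to\infty$. The second term is governed by the minimum of a Bessel function.
\end{abstract}

\maketitle

\section{Introduction}

A partition is called a $t$-core if none of its hook lengths equals $t$. The BG-rank of a partition $(\pi_1,\pi_2,\dots)$ is the number of odd parts $\pi_i$ with $i$ odd minus the number of odd parts with $i$ even. It has the same parity as the number being partitioned. We write $a_t(n)$ for the number of $t$-cores of $n$, and $a_{t,j}(n)$ for the number of those with BG-rank $j$. Put
\[
E(q):=\prod_{n\ge1}(1-q^n),\qquad C_{t,j}(q):=\sum_{n\ge0}a_{t,j}(n)q^n,\qquad
k:=\frac{t-1}2,\qquad \delta:=\frac{t^2-1}{24}.
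\]
Then $\sum a_t(n)q^n=E^t(q^t)/E(q)$ \cite{GKS}, and $a_t(n)>0$ whenever $t\ge4$ \cite{GO}. For odd $t$, Berkovich and Garvan \cite{BG} showed that the two extreme values of the BG-rank on $t$-cores are
\[
j_1:=(-1)^{\frac{t+1}2}\Bigl\lfloor\frac{t+1}4\Bigr\rfloor,\qquad
j_2:=(-1)^{\frac{t-1}2}\Bigl\lfloor\frac{t-1}4\Bigr\rfloor,
\]
and that
\begin{equation}\label{BG}
C_{t,j_1}(q)=q^{3\delta}\frac{E^t(q^{4t})}{E(q^4)},\qquad
C_{t,j_2}(q)=q^{\frac{(t-1)(t-3)}8}\frac{E^{t-4}(q^{4t})E^2(q^{2t})E^3(q^4)}{E^2(q^2)}.
\end{equation}

Using modular equations of degree seven, Berkovich and Yesilyurt \cite[Theorem 1.1]{BY} proved that, for all $n\ge0$,
\begin{align}
a_7(2n+2)&\ge2a_7(n),& a_7(4n+6)&\ge10a_7(n),\label{old1}\\
a_{7,0}(n)&\ge9a_{7,2}(n),& a_{7,1}(n)&\ge2a_{7,-1}(n).\label{old2}
\end{align}
They conjectured that $10$ can be replaced by $11$, and that for $n\ge1$ the constants in \eqref{old1} can be replaced by $3$ and $15$. Kim \cite{K} proved and generalized these conjectures by means of modular forms. Inequalities of the same shape for prime $t$ and large $n$ were given by Kim and Rouse \cite{KR}.

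Our first theorem gives the best constant for $7$-cores for every multiplier. Here $\tau(N)$ is the number of divisors of $N$.

\begin{theorem}\label{T1}
Let $m\ge2$. For all $n\ge0$,
\begin{equation}\label{m0}
a_7(mn+2m-2)\ge a_7(2m-2)\,a_7(n),
\end{equation}
with equality only for $n=0$. For all $n\ge1$,
\begin{align}
a_7(mn+2m-2)&\ge\frac{a_7(7m-2)}{7}\,a_7(n)&&(m\text{ odd}),\label{modd}\\
a_7(mn+2m-2)&\ge\min\Bigl\{\frac{a_7(8m-2)}{11},\frac{a_7(16m-2)}{44}\Bigr\}a_7(n)&&(m\text{ even}).\label{meven}
\end{align}
Moreover,
\begin{align}
|a_{7,1}(n)-3a_{7,-1}(n)|&\le (n+2)\tau(n+2)/\sqrt{24}&&(n\ge0),\label{three}\\
a_{7,1}(n)&\ge\tfrac52\,a_{7,-1}(n)&&(n\ne3).\label{fivehalves}
\end{align}
Equality holds in \eqref{modd} and \eqref{fivehalves} for $n=5$, and in \eqref{meven} for $n=6$ or $n=14$.
\end{theorem}

For $m=2$ and $m=4$, \eqref{meven} reads
\[
a_7(2n+2)\ge\tfrac{15}4a_7(n),\qquad a_7(4n+6)\ge15a_7(n)\qquad(n\ge1).
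\]
So the conjectured constant $3$ is not optimal, whereas $15$ is. By \eqref{BG}, the second inequality says that $a_{7,0}(n)\ge14a_{7,2}(n)$ for $n\ne6$, with equality at $n=30$. Since $a_7(n)$ has order $n^2$, \eqref{three} shows that $a_{7,1}(n)/a_{7,-1}(n)\to3$ through odd $n$.

By parity, \eqref{old2} is equivalent to $a_7(n)\ge10a_{7,j_1}(n)$ and $a_7(n)\ge3a_{7,j_2}(n)$. In this form, all four inequalities extend to general $t$. Let $J_\nu$ be the Bessel function of the first kind, and put
\[
\omega:=-\min_{x>0}\,\Gamma(k)(2/x)^{k-1}J_{k-1}(x).
\]
We shall see that, as $k\to\infty$,
\begin{equation}\label{omega}
\omega\sim c_1k^{-1/6}(2/e)^k\exp(-c_2k^{1/3}),\qquad c_1=1.395\ldots,\quad c_2=1.855\ldots.
\end{equation}

\begin{theorem}\label{T2}
Let $t\ge7$, and let $m\ge2$ be an integer with $(m-1)\delta\in\mathbb Z$. Let $\kappa_t(m)$ and, for odd $t$, let $\kappa_t'$ and $\kappa_t''$ be the largest constants such that, for all $n\ge0$,
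\begin{align}
a_t\bigl(mn+(m-1)\delta\bigr)&\ge\kappa_t(m)\,m^{(t-3)/2}\,a_t(n),\label{g1}\\
a_t(n)&\ge\kappa_t'\,2^{t-3}\,a_{t,j_1}(n),\label{g2}\\
a_t(n)&\ge\kappa_t''\,\frac{2^{t-2}}{t}\,a_{t,j_2}(n).\label{g3}
\end{align}
Then $\kappa_t(m)$, $\kappa_t'$ and $\kappa_t''$ are bounded below by a positive absolute constant. As $t\to\infty$, each of them equals
\[
1-(1+o(1))\,t\omega,
\]
uniformly in $m$.
\end{theorem}

Every $m\geq2$ is allowed when $\gcd(t,6)=1$. The constants conjectured in \cite{BY} are $2^2-1$ and $4^2-1$, which suggests $m^{(t-3)/2}-1$ in general. Theorem \ref{T2} shows that this fails for all large $t$. The best constant falls short of $m^{(t-3)/2}$ by at least $(4/e)^{k+o(k)}$, and the proof exhibits this shortfall at $n\sim t^3/(64\pi^2)$.

Section 2 collects the results that we quote, and Section 3 contains four lemmas. The first lemma is used in Section 4 to prove Theorem \ref{T1}. The other three are used in Section 5 to prove Theorem \ref{T2}.

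\section{Modular Forms}

Write $e(z):=e^{2\pi iz}$, $q=e(z)$ and $\eta(z):=e(z/24)E(q)$. Ramanujan's theta functions satisfy $\varphi(-q)=E^2(q)/E(q^2)$ and $\psi(q)=E^2(q^2)/E(q)$.

We begin with $t=7$. Let $\chi$ be the Legendre symbol modulo $7$, and put
\[
A(N):=a_7(N-2),\quad S(N):=\sum_{d\mid N}\chi(N/d)d^2,\quad \sum_{N\ge1} b(N)q^N:=\eta^3(z)\eta^3(7z).
\]
We use the following facts from \cite{GKS}; see also \cite[Section 2]{BY2}. First,
\begin{equation}\label{A}
8A(N)=S(N)-b(N)=S(N)(1-\rho(N)),\qquad\rho:=b/S.
\end{equation}
The functions $S$ and $b$ are multiplicative, and $b(7^r)=(-7)^r$. If $\chi(p)=-1$, then $b(p^r)$ is $p^r$ for even $r$ and $0$ for odd $r$. If $\chi(p)=1$, write $p=\beta\bar\beta$ with $\beta$ an integer of $\mathbb Q(\sqrt{-7})$. Then
\begin{equation}\label{b}
b(p^r)=\frac{\beta^{2r+2}-\bar\beta^{2r+2}}{\beta^2-\bar\beta^2}.
\end{equation}
In particular,
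\begin{equation}\label{b2}
\bigl(b(2^s)\bigr)_{s=0}^{7}=(1,-3,5,-3,-11,45,-91,93),\qquad |b(2^s)|\le\frac{2^{s+2}}{\sqrt7}<1.52\cdot2^s.
\end{equation}

For general $t$, define
\[
F(z):=\frac{\eta^t(tz)}{\eta(z)},\qquad \vartheta(z):=\frac{\eta^2(z)}{\eta(z/2)},\qquad
K(z):=\frac{F(z)\vartheta^2(z)}{t\,\vartheta^2(tz)}.
\]
We use $K$ only for odd $t$. We have $F(z)=\sum a_t(n)q^{n+\delta}$ and, by \eqref{BG},
\begin{equation}\label{FK}
q^\delta C_{t,j_1}(q)=F(4z),\qquad q^\delta C_{t,j_2}(q)=tK(4z).
\end{equation}
Let $f$ stand for $F$ or $K$, and put $P=1$ or $P=2$ respectively. Then $f(z)=\sum_M\hat f(M)e(Mz)$ with $\hat f(M)\ge0$. The \emph{exponents} $M$ run through $\delta+\mathbb Z_{\ge0}$ for $F$, and through $\frac{(t-1)(t-2)}{24}+\frac12\mathbb Z_{\ge0}$ for $K$. We normalize the coefficients by
\[
\Phi_f(M):=\frac{P\hat f(M)}{BM^{k-1}},\qquad B:=\frac{(2\pi)^k}{t^{t/2}\Gamma(k)}.
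\]
From $\eta(-1/z)=\sqrt{-iz}\,\eta(z)$ we get
\begin{equation}\label{inv}
f(z)=t^{-t/2}(-iz)^{-k}G_f\bigl(e(-1/(tz))\bigr),
\end{equation}
where
\[
G_F(Q):=\frac{E^t(Q)}{E(Q^t)},\qquad G_K(Q):=G_F(Q)\frac{\varphi^2(-Q^t)}{\varphi^2(-Q)}.
\]

We quote two asymptotic results. The formula of Lulov and Pittel \cite{LP} and Anderson \cite{An} (see also \cite[Section 1]{Ty}) gives, for fixed $t\ge7$,
\begin{equation}\label{fixed}
\limsup_{M\to\infty}|\Phi_F(M)-1|\le\zeta(k-1)-1<1.
\end{equation}
Tyler \cite[Theorem 1.4 and Lemma 4.2]{Ty} proved that for $t\ge6$ and $M=n+\delta$ there are $y>k/(2\pi M)$ and $0<V<1/12$ with
\begin{equation}\label{tyler}
a_t(n)=\frac{y^{3/2}e^{2\pi My}F(iy)}{\sqrt V}\Bigl(1+O\Bigl(\frac1{\min(t,\sqrt n)}\Bigr)\Bigr).
\end{equation}

Finally, let $H(z):=\max\Im\gamma z\ge\sqrt3/2$, where $\gamma$ runs over $SL_2(\mathbb Z)$. The function $Y(z):=(\Im z)^{1/4}|\eta(z)|$ is $SL_2(\mathbb Z)$-invariant, so
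\begin{equation}\label{Y}
0.99\le Y(z)H(z)^{-1/4}e^{\pi H(z)/12}\le1.01.
\end{equation}
We have $H(z)\le\max(\Im z,1/\Im z)$, and $H(w)/l\le H(w/l)\le lH(w)$ for positive integers $l$. Suppose that $H(w)=\Im w/|cw+d|^2$ with $c,d$ coprime, and let $\alpha=\gcd(d,l)$. A matrix with bottom row $(cl/\alpha,d/\alpha)$ shows that
\begin{equation}\label{height}
w/l\text{ is equivalent to a point with imaginary part }\alpha^2H(w)/l.
\end{equation}

\section{Four Lemmas}

The first lemma sharpens prime-by-prime bounds of the kind used in \cite{BY2}. For odd $m$ and $N$, put $U(m,N):=S(mN)/(S(m)S(N))$.

\begin{lemma}\label{L1}
Let $m$ and $N$ be odd.
\begin{enumerate}
\item[(i)] We have $\rho(7)=-1/7$, $\rho(9)=9/73$, and $|\rho(N)|\le1/15$ for $N\ne1,7,9$. If $N$ is composite and $N\ne9,25$, then $|\rho(N)|\le1/40$.
\item[(ii)] We have $U(m,N)>0.981$. If no prime $p\mid N$ has $\chi(p)=1$, then $U(m,N)\ge1$.
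\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be an odd prime and $x=\chi(p)/p^2$. Then $S(p^r)=p^{2r}h_r$, where $h_r=1+x+\dots+x^r\ge1-p^{-2}$. Hence $\rho(7^r)=(-7)^{-r}$. If $\chi(p)=-1$, then $\rho(p^r)=0$ for odd $r$ and $0<\rho(p^r)\le9/(8p^r)$ for even $r$. If $\chi(p)=1$, then $|\rho(p^r)|\le(r+1)/p^r$ by \eqref{b}. Together with
\[
\rho(9)=\tfrac9{73},\qquad\rho(11)=-\tfrac6{122},\qquad\rho(23)=\tfrac{18}{530},\qquad\rho(29)=-\tfrac{54}{842},
\]
this proves (i) for prime powers. If $N$ has two distinct prime factors, it follows that $|\rho(N)|\le1/49$.

The factor of $U$ at $p$ has the form $h_{r+s}/(h_rh_s)$, which is $1$ if $rs=0$. Otherwise $h_rh_s=h_{r+s}+xh_{r-1}h_{s-1}$, so the factor is at least $1$ when $x\le0$. When $x>0$, it is at least $1/h_s>1-p^{-2}$. The odd primes with $\chi(p)=1$ are $11,23,29$ and primes $p\ge37$ in three residue classes modulo $14$. The sum of their inverse squares is therefore at most
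\[
\frac1{11^2}+\frac1{23^2}+\frac1{29^2}+\frac3{14}\int_{30}^\infty\frac{dx}{x^2}<0.019.
\]
This proves (ii).
\end{proof}

In the rest of this section $t$ is large, implied constants are absolute, and $o(1)$ refers to $t\to\infty$. Define
\[
\Omega(\la):=\sum_{l\ge0}\frac{\Gamma(k)(-k\la)^l}{l!\,\Gamma(k+l)}=\Gamma(k)(k\la)^{-(k-1)/2}J_{k-1}(2\sqrt{k\la}).
\]
Let $x_k>k$ be the first positive zero of $J_k$, and put $\la_*:=x_k^2/(4k)>k/4$.

\begin{lemma}\label{L2}
We have $\Omega(\la_*)=-\omega$, and \eqref{omega} holds. Furthermore:
\begin{enumerate}
\item[(i)] $-\omega\le\Omega(\la)\le\max(e^{-\la},\omega)$ for $\la\ge0$, and $|\Omega'(\la)|\le2\omega$ for $\la\ge\la_*$;
\item[(ii)] $\Omega(\la)\ge e^{-1.7\la}$ and $\log\Omega(\la)=-\la+O(\la^2/k)$ for $0\le\la\le k/6$;
\item[(iii)] $\Omega(\la)=O(e^{-k/3})$ for $\la\ge k/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The facts about Bessel functions used here are in \cite[Chapter 9]{AS}. The product formula for $J_{k-1}$ gives $\Omega(\la)=\prod_i(1-\la/\la_i)$, where
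\[
(k-1)^2/(4k)<\la_1<\la_*<\la_2<\cdots,\qquad\sum_i1/\la_i=-\Omega'(0)=1.
\]
Thus $0\le\Omega(\la)\le e^{-\la}$ on $[0,\la_1]$. If $\la\le k/6$, then $\la/\la_i\le0.67$. Since $-\log(1-x)\le1.7x$ on $[0,0.67]$ and $\sum\la_i^{-2}\le1/\la_1$, we obtain (ii).

The derivative $\Omega'(\la)$ has the sign of $-J_k(2\sqrt{k\la})$, so $\Omega$ decreases on $[0,\la_*]$ and $\Omega'(\la_*)=0$. The equation $\la\Omega''+k\Omega'+k\Omega=0$ gives
\[
\bigl(\Omega^2+\la\Omega'^2/k\bigr)'=(1/k-2)\Omega'^2\le0.
\]
Hence $\Omega^2+\la\Omega'^2/k\le\Omega(\la_*)^2$ for $\la\ge\la_*$. This proves that $\Omega(\la_*)=-\omega$, and also (i).

Now $\omega=\Gamma(k)(2/x_k)^{k-1}|J_k'(x_k)|$. So \eqref{omega} follows from Stirling's formula and the expansions \cite[9.5.14, 9.5.18]{AS}
\[
x_k=k+1.85575\ldots k^{1/3}+O(k^{-1/3}),\qquad J_k'(x_k)\sim-1.11310\ldots k^{-2/3}.
\]
Lastly, $|J_{k-1}|\le1$ gives $|\Omega(\la)|\ll\sqrt k\,(\sqrt3/e)^k$ for $\la\ge k/3$, which implies (iii).
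\end{proof}

The treatment of the minor arcs in the next lemma is modeled on \cite[Section 3]{Ty}. The error term of \cite[Theorem 1.5]{Ty} exceeds $t\omega$ in the critical range, so we have to extract a second main term.

\begin{lemma}\label{L3}
Let $M$ be an exponent of $f$, and put $\la:=4\pi^2M/(tk)$, $t_F:=t$ and $t_K:=t-4$. Then
\begin{align}
\Phi_f(M)&=1-t_f\Omega(\la)+O\bigl(t^2e^{-2\min(\la,k/6)}\bigr)&&\text{if }te^{-\la}\le1,\label{as1}\\
\Phi_f(M)&=\exp(-te^{-\la})+o(1)&&\text{if }1/t\le te^{-\la}\le\log^2t.\label{as2}
\end{align}
\end{lemma}

\begin{proof}
Put $v=\la/(2\pi)$, so that $v\gg\log t$. Put $y=k/(2\pi M)=1/(tv)$, $z=x+iy$ and $w=tz$. Then
\begin{equation}\label{int}
\Phi_f(M)=\int_{-P/2}^{P/2}f(z)\frac{e(-Mz)}{BM^{k-1}}\,dx,\qquad
\frac{|e(-Mz)|}{BM^{k-1}}\ll t^2v^{1-k}.
\end{equation}
The major arc is the set on which $\Im(-1/w)>2$. We first show that its complement contributes $O(e^{-k/2})$.

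Write $H=H(w)=\Im w/|cw+d|^2$ with $c\ge0$ and $c,d$ coprime. Put $\Delta(z)=2H(z)-H(z/2)$, so that $0\le\Delta(z)\le\frac32H(z)$. By \eqref{Y} and $H/t\le H(z)\le tH$,
\begin{align*}
v^{-k/2}|F(z)|&=\frac{Y^t(w)}{t^{1/4}Y(z)}\ll1.01^tH^{k/2}e^{-\pi(tH-H(z))/12},\\
\Bigl|\frac{K(z)}{F(z)}\Bigr|&=\frac{Y^4(z)Y^2(w/2)}{t^{1/2}Y^2(z/2)Y^4(w)}\ll e^{\pi(\Delta(w)-\Delta(z))/6}.
\end{align*}
There are three cases.

If $H\le2$, these bounds give
\begin{equation}\label{crude}
|f(z)|\ll2^tv^{k/2}.
\end{equation}

If $H>2$ and $t\nmid d$, then $H(z)\le\max(tH/4,t/H)=tH/4$ by \eqref{height}. Therefore
\[
v^{-k/2}|f(z)|\ll1.01^tH^{t/4}e^{-\pi tH/16+\pi H/4}\le1.01^t\bigl(H^{1/4}e^{-H/6}\bigr)^t\le1.01^t,
\]
and \eqref{crude} holds again.

If $H>2$ and $t\mid d$, then $c\ge1$, and $H(z)=tH$ is attained at the bottom row $(c,d/t)$. By \eqref{height}, $\Delta(w)$ is $0$ for even $d$ and $\frac32H$ for odd $d$. For odd $t$, the same argument applied to $z$ gives $\Delta(z)=t\Delta(w)$. Thus, for both choices of $f$,
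\begin{equation}\label{cd}
|f(z)|\ll1.01^t|cw+d|^{-k}.
\end{equation}
If $f=K$ and $d$ is odd, we gain a further factor $e^{-\pi(t-1)H/4}$, so \eqref{crude} holds. Note that $|cw+d|<1$ and $|\Re w|\le Pt/2$. So if $c=1$, then either $d=0$, which is the major arc, or $f=K$ and $d=\pm t$ is odd. For each $c\ge2$ there are $O(tc)$ possible values of $d$, and $\int_{\mathbb R}|cw+d|^{-k}dx\ll t^{-1}c^{-k}v^{k-1}$.

By \eqref{int}--\eqref{cd}, the complement of the major arc contributes
\[
\ll t^22^tv^{1-k/2}+t^2\,1.01^t\sum_{c\ge2}c^{1-k}\ll e^{-k/2}.
\]

Now put $x=y\theta$, $u=1/(1+\theta^2)$ and $Q=\exp(-\la/(1-i\theta))$. By \eqref{inv},
\[
\Phi_f(M)=\int_{u>2/v}G_f(Q)\,d\mu+O(e^{-k/2}),\qquad
d\mu:=\frac{\Gamma(k)}{2\pi k^{k-1}}\frac{e^{k(1-i\theta)}}{(1-i\theta)^k}\,d\theta.
\]
We have $|d\mu|\ll\sqrt k\,u^{k/2}d\theta$. For $s>1$, Laplace's integral gives
\[
\frac1{2\pi}\int_{\mathbb R}e^{k(1-i\theta)}(1-i\theta)^{-s}d\theta=\frac{k^{s-1}}{\Gamma(s)}.
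\]
Hence $\int_{\mathbb R}d\mu=1$ and, on expanding the exponential, $\int_{\mathbb R}Q\,d\mu=\Omega(\la)$. The range $u\le2/v$ contributes $O(e^{-k})$ to each of these two integrals.

On the major arc $|Q|=e^{-\la u}\le e^{-4\pi}$. There we have $\log G_f(Q)=-t_fQ+O(t|Q|^2)$ and $|\log G_f(Q)|\le2t|Q|$, so
\[
G_f(Q)=1-t_fQ+O\bigl(t^2|Q|^2e^{2t|Q|}\bigr).
\]
By convexity, $e^{-\la u}\le e^{-\la}+2e^{-4\pi}(1-u)$ for $2/v\le u\le1$. Let $\ell=\min(\la,k/6)$. Since $1-u\le\log(1/u)$, we find that
\begin{equation}\label{Qb}
e^{2t|Q|}\le\exp(2te^{-\la})\,u^{-k/100},\qquad|Q|^2\le e^{-2\ell u}\le e^{-2\ell}u^{-k/3}.
\end{equation}
As $\int u^{-k/3-k/100}|d\mu|\ll1$, this proves \eqref{as1}.

In the range of \eqref{as2} we have $\la\le2\log t$. For $|\theta|\le t^{-1/3}$ it follows that $Q=e^{-\la}(1+O(t^{-1/3}\log t))$, and so $G_f(Q)=\exp(-te^{-\la})+o(1)$. By \eqref{Qb}, the integral of $(1+|G_f(Q)|)|d\mu|$ over the rest of the major arc is $O(\exp(2\log^2t-t^{1/4}))$. This proves \eqref{as2}.
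\end{proof}

\begin{lemma}\label{L4}
Let $M$ and $\la$ be as in Lemma \ref{L3}, with $te^{-\la}\ge\log^2t$. If $M'\ge\max(2M,2\delta)$ is an exponent of $F$, then $\Phi_f(M)=o(\Phi_F(M'))$.
\end{lemma}

\begin{proof}
Let $0<R<1$. Let $\sigma$ be the sum-of-divisors function, taken to be $0$ at non-integers. Then
\[
\log G_F(R)=-t\sum_{n\ge1}\frac{\sigma(n)-\sigma(n/t)}{n}R^n,\qquad\sigma(n)-\sigma(n/t)\ge n.
\]
Hence $G_F$ is decreasing, and $\log G_F(R)-\log G_F(R^2)\le-tR/(1-R^2)$. Also,
\[
\log\frac{G_K(R)}{G_F(R)}\le-2\log\varphi(-R)=4\sum_{l\text{ odd}}\frac{R^l}{l(1-R^l)}
\le\frac{\pi^2}2\frac R{1-R}\le\frac{\pi^2R}{1-R^2}.
\]
So, for both choices of $f$,
\begin{equation}\label{gain}
G_f(R)\le e^{-tR/2}G_F(R^2).
\end{equation}

For $\xi>0$, put $\Psi_f(\la,\xi)=e^{k(\xi-1-\log\xi)}G_f(e^{-\la/\xi})$. If $y=\xi k/(2\pi M)$, then \eqref{inv} gives
\begin{equation}\label{Psi}
\frac{e^{2\pi My}f(iy)}{BM^{k-1}}=e^kk^{-k}\Gamma(k)\,M\,\Psi_f(\la,\xi).
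\end{equation}
The coefficients of $f$ are nonnegative and $M\le t^3$. Therefore $\Phi_f(M)\ll t^3\Psi_f(\la,\xi)$ for every $\xi>0$.

Let $\la'=4\pi^2M'/(tk)\ge2\la$. We claim that $\Phi_F(M')\gg t^{-3}\Psi_F(\la',\xi)$ for some $\xi\ge1$. If $M'\le t^3$, this follows from \eqref{tyler} and \eqref{Psi}, because $n=M'-\delta\ge\delta$ and $y>k/(2\pi M')\gg t^{-2}$. If $M'>t^3$, then $\Phi_F(M')=1+o(1)$ by \eqref{as1} and Lemma \ref{L2}(iii), and we take $\xi=1$.

With this $\xi$, put $R=e^{-\la/\xi}\ge e^{-\la}$. Then $e^{-\la'/\xi}\le R^2$, and by \eqref{gain},
\[
\frac{\Phi_f(M)}{\Phi_F(M')}\ll t^6\frac{G_f(R)}{G_F(R^2)}\le t^6e^{-(\log^2t)/2}=o(1).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $N=n+2$, so that $a_7(mn+2m-2)=A(mN)$. Note that $A(2)=1$, $A(7)=7$, $A(8)=11$ and $A(16)=44$. To prove \eqref{modd} and \eqref{meven}, we must show that the minimum of $A(mN)/A(N)$ over $N\ge3$ is attained at $N=7$ for odd $m$, and at $N=8$ or $16$ for even $m$.

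Write $m=2^rm'$ and $N=2^sN'$ with $m',N'$ odd. Since $S(2^s)=(4^{s+1}-1)/3$, we can rewrite \eqref{A} as
\[
6A(N)=4^sS(N')(1+\eps(N)),\qquad\eps(N):=-\frac{1+3b(2^s)\rho(N')}{4^{s+1}}.
\]
So we have to minimize
\[
T(N):=\frac{A(mN)}{4^rS(m')A(N)}=U(m',N')\frac{1+\eps(mN)}{1+\eps(N)}.
\]

\emph{Odd $m$.} Here $T(N)=U(m,N')(1-\rho(mN))/(1-\rho(N))$. In particular,
\[
T(7)=\frac{7+\rho(m)}8\le\frac{65}{73}<0.8905.
\]
Let $N\ge3$ and $N\ne7$. By \eqref{b2}, we have $\rho(2)=-3/5$, $\rho(4)=5/21$, and $|\rho(2^s)|<1/15$ for $s\ge3$. With Lemma \ref{L1}, this gives $\rho(N)\ge\rho(18)=-27/365$.

If $N'=1$, then $|\rho(mN)|\le5/147$ and $T(N)\ge\frac{142}{147}\cdot\frac{365}{392}>0.899$. If $N'>1$ and $mN'\ne9,25$, then Lemma \ref{L1} gives
\[
T(N)\ge0.981\cdot\tfrac{39}{40}\cdot\tfrac{365}{392}>0.8905.
\]
In the remaining case $m=N'\in\{3,5\}$. Then $\rho(m)=\rho(N)=0$, and $T(N)\ge\frac{64}{73}>\frac78=T(7)$. This proves \eqref{modd}.

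\emph{Even $m$.} From \eqref{b2} and Lemma \ref{L1}(i) we obtain the following values of $\eps(2^sN')$. A star denotes a number of absolute value less than $0.0045$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccccc}
s&0&1&2&3&4&5&6&\ge7\\\hline
N'=1&&\frac12&-\frac14&\frac1{32}&\frac1{32}&-\frac{17}{512}&\frac{17}{1024}&*\\
N'=7&-\frac17&-\frac17&\frac1{56}&-\frac1{112}&-\frac5{896}&*&*&*\\
N'=9&-\frac{25}{73}&\frac1{146}&-\frac{13}{292}&*&*&*&*&*
\end{array}
\]
For all other $N'$, the number $\eps(2^sN')$ lies in
\begin{equation}\label{ranges}
[-\tfrac3{10},-\tfrac15],\quad[-\tfrac1{10},-\tfrac1{40}],\quad[-\tfrac1{32},0],\quad[-\tfrac1{160},0],\quad[-\tfrac1{320},\tfrac1{500}]
\end{equation}
for $s=0,1,2,3$ and $s\ge4$, respectively.

We have $T(8)=\frac{32}{33}(1+\eps(8m))$ and $T(16)=\frac{32}{33}(1+\eps(16m))$. The smaller of these equals $15/16$ if $m=2$ or $4$. For all other even $m$, it is less than $\frac{32}{33}\cdot1.0045<0.9741$. Let $N\ge3$ and $N\ne8,16$. It suffices to show that $T(N)>0.9741$, or that $m=2$ and $T(N)>15/16$.

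If $N'\notin\{1,3,7,9\}$, then \eqref{ranges} applies to both $N$ and $mN$. The worst case is $r=s=1$, and
\[
T(N)\ge0.981\cdot\tfrac{31}{32}\cdot\tfrac{40}{39}>0.9747.
\]
Now let $N'\in\{1,3,7,9\}$, so that $U(m',N')\ge1$.
\begin{itemize}
\item Suppose that $8\mid mN$ and $mN\ne32,56$. Then $\eps(mN)\ge-1/160$ and $\eps(N)\le1/56$, so $T(N)>0.976$.
\item Suppose that $mN=32$ or $56$. Either $N\in\{4,7,14\}$ and $T(N)>1$, or $(m,N)=(2,28)$ and $T(N)=37/38>15/16$.
\item Suppose that $8\nmid mN$ and $N\ne18$. Then $N\in\{3,7,9,6,14\}$. For odd $N$ we have $\eps(N)\le-1/7\le\eps(mN)$. For $N=6,14$ we have $\eps(N)\le-1/16<\eps(mN)$. Hence $T(N)\ge1$.
\item Suppose that $8\nmid mN$ and $N=18$. If $m=2$, then $T(N)=279/294>15/16$. Otherwise $m'>1$. Then $\rho(9m')\le1/72$, since $|\rho(3^i)|\le1/72$ for $i\ge3$ and $\frac9{73}\cdot\frac1{15}<\frac1{72}$. Thus $\eps(mN)\ge-29/1536$, and $T(N)\ge\frac{1507}{1536}\cdot\frac{146}{147}>0.9744$.
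\end{itemize}
This proves \eqref{meven}.

The minimum of $T(N)$ over $N\ge3$ is therefore at least $6/7$ for odd $m$, and at least $15/16$ for even $m$. On the other hand, $T(2)=\frac23(1+\eps(2m))\le11/16$. This proves \eqref{m0}, with strict inequality for $n\ge1$.

We turn to the BG-rank. Put
\[
W=\frac{E(q^{28})E^3(q^{14})E(q^4)}{E(q^2)},\qquad Z=q^2\psi(q^2)\psi(q^{14}),
\]
and let $\Theta(q)=\varphi(q)\varphi(q^7)+4q^2\psi(q^2)\psi(q^{14})$. By \eqref{BG}, $C_{7,-1}(q)=qWZ$. Theorem 1.2 and Lemma 3.1 of \cite{BY} give
\[
C_{7,1}(q)=qW(\Theta(q^4)+Z),\qquad\Theta(q^4)=\varphi(-q^2)\varphi(-q^{14})+2Z.
\]
It follows that
\[
C_{7,1}(q)-3C_{7,-1}(q)=qW\varphi(-q^2)\varphi(-q^{14})=qE(q^2)E^5(q^{14}).
\]
Thus $a_{7,1}(n)-3a_{7,-1}(n)=D(N)$, where
\begin{equation}\label{g}
g:=\sum D(N)q^N=\eta(2z)\eta^5(14z)=q^3-q^5-q^7+q^{13}-4q^{17}+5q^{19}+5q^{21}+\cdots.
\end{equation}

We now write $g$ in terms of eigenforms. For an integer matrix of odd determinant, let $\operatorname{sgn}$ be the sign of its image in $GL_2(\mathbb F_2)\cong S_3$. On $SL_2(\mathbb Z)$, this is the character of $\eta^{12}$. The products $\eta^5(z)\eta(7z)$ and $\eta(z)\eta^5(7z)$ are cusp forms of weight $3$ on $\Gamma_0(7)$ with character $\chi\cdot\operatorname{sgn}$, because their quotients by $\eta^{12}(z)$ are eta-quotients of level $7$ and character $\chi$. A nonzero form in this space has order in $\frac12+\mathbb Z$ at $\infty$, and this order is at most $2$ by the valence formula. So the two products are a basis.

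Since $\operatorname{sgn}$ is multiplicative, the Hecke operator at any odd prime $p$ acts on this space. As coset representatives we may take $\left(\begin{smallmatrix}1&2i\\0&p\end{smallmatrix}\right)$ for $0\le i<p$ and, if $p\ne7$, also $\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$. All of these have sign $1$. Replacing $z$ by $2z$, we conclude that $g$ and
\[
h:=\eta^5(2z)\eta(14z)+5g=q+5q^7-15q^9+\cdots
\]
span a subspace of $S_3(\Gamma_0(28),\chi)$ that is stable under the usual Hecke operators. The operator at $2$ annihilates this subspace.

Comparing the coefficients of $q$ and $q^3$, we find that $T_3g=h$ and $T_3h=-24g$. Hence $h\pm\sqrt{-24}\,g$ are normalized eigenforms of all the Hecke operators. Their eigenvalues at $7$ are $5\mp\sqrt{-24}$, of modulus $7$. By Deligne's theorem \cite{De} at the primes not dividing $14$, their $N$th coefficients have modulus at most $N\tau(N)$. Taking the difference of the two forms gives \eqref{three}.

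It remains to prove \eqref{fivehalves}. For even $n$, both sides vanish. For odd $n$,
\[
2a_{7,1}(n)-5a_{7,-1}(n)=\tfrac14\bigl(A(N)+7D(N)\bigr).
\]
For odd $N\ge11$, \eqref{A} and Lemma \ref{L1} give
\[
A(N)\ge\frac{N^2}8\cdot\frac{14}{15}\prod_{p>2}(1-p^{-2})=\frac{14N^2}{15\pi^2}>0.094N^2.
\]
By \eqref{three}, we are done if $N/\tau(N)\ge15.3$. This holds for all odd $N\ge123$. Indeed, $\tau(N)\le8$ for odd $N<315$, apart from $\tau(225)=9$, and $\tau(N)\le2\sqrt{N/3}$ for all odd $N$.

Next, the coefficients of $E(q)$ are $0$ and $\pm1$, while those of $E^5(q)$ begin with $1,-5,5,10,-15,-6,-5,25,15$. Split $23\le N\le121$ into intervals starting at $23$, $31$, $45$, $59$, $73$, $87$, $101$ and $115$. On these intervals, $|D(N)|$ is at most $6$, $11$, $21$, $36$, $42$, $47$, $72$ and $87$, respectively. In each case $7|D(N)|<0.094N^2$.

Finally, by \eqref{g}, the only $N\le21$ with $D(N)<0$ are $5$, $7$ and $17$. The first is excluded, the second gives equality, and $A(17)=36>28$. \qed

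\section{Proof of Theorem \ref{T2}}

By \eqref{FK} and the definition of $\Phi_f$,
\[
\frac1{\kappa_t(m)}=\sup_M\frac{\Phi_F(M)}{\Phi_F(mM)},\qquad\kappa_t'=\kappa_t(4),\qquad
\frac1{\kappa_t''}=\sup_M\frac{\Phi_K(M)}{\Phi_F(4M)},
\]
where $M$ runs over the exponents of $F$ and of $K$, respectively. Put $M'=mM$ if $f=F$, and $M'=4M$ if $f=K$. In both cases $M'$ is an exponent of $F$, and $M'\ge\max(2M,2\delta)$. We shall prove that
\begin{equation}\label{sup}
\sup_M\frac{\Phi_f(M)}{\Phi_F(M')}=1+(1+o(1))t\omega.
\end{equation}

Let $\la=4\pi^2M/(tk)$ and $\la'=4\pi^2M'/(tk)\ge2\la$. Since $1.7/6<\log(e/2)<1/3$, it follows from \eqref{omega} that
\begin{equation}\label{sizes}
te^{-k/3}=o(\omega),\qquad\omega=o(e^{-1.7k/6}).
\end{equation}
Let $\eps_0>0$ be a small absolute constant. We distinguish four ranges, and show that the quotient in \eqref{sup} is less than $1$ in the first three.

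If $te^{-\la}\ge\log^2t$, this follows from Lemma \ref{L4}.

If $\eps_0\le te^{-\la}\le\log^2t$, then $\Phi_f(M)\le e^{-\eps_0}+o(1)$ by \eqref{as2}. Also $te^{-\la'}=o(1)$, so $\Phi_F(M')=1+o(1)$ by \eqref{as1} and Lemma \ref{L2}(i).

If $te^{-\la}\le\eps_0$ and $\la\le k/6$, then \eqref{as1} gives
\[
\Phi_F(M')-\Phi_f(M)=t_f\Omega(\la)-t\Omega(\la')+O(t^2e^{-2\la}).
\]
By Lemma \ref{L2} and \eqref{sizes}, $|\Omega(\la')|\le\max(e^{-2\la},\omega)=o(\Omega(\la))$. We also have $te^{-2\la}\le2\eps_0\Omega(\la)$. For $\la\le10\log t$ this holds because $\Omega(\la)\sim e^{-\la}$, and for larger $\la$ because $te^{-2\la}/\Omega(\la)\le te^{-0.3\la}\le t^{-2}$. Hence
\[
\Phi_F(M')-\Phi_f(M)=t\Omega(\la)\bigl(1+o(1)+O(\eps_0)\bigr),
\]
which is positive once $\eps_0$ is fixed small enough.

Lastly, let $\la\ge k/6$, so that $\la'\ge k/3$. By \eqref{as1}, Lemma \ref{L2}(iii) and \eqref{sizes},
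\[
\Phi_F(M')=1+o(t\omega),\qquad\Phi_f(M)=1-t_f\Omega(\la)+o(t\omega).
\]
Since $\Omega\ge-\omega$, the upper bound in \eqref{sup} follows. Consecutive values of $\la$ differ by $O(t^{-2})$, so some exponent $M$ has $0\le\la-\la_*\ll t^{-2}$. For this $M$, Lemma \ref{L2}(i) gives $\Omega(\la)\sim-\omega$, and $M\sim t^3/(64\pi^2)$. This proves \eqref{sup}. None of the estimates depends on $m$, so the asymptotic formula of the theorem holds uniformly.

In particular, there is a $t_0$ such that all three constants exceed $1/2$ for $t\ge t_0$. For each $t$ with $7\le t<t_0$, \eqref{fixed} and the positivity of $a_t(n)$ show that $\Phi_F$ lies between two positive constants. This bounds $\kappa_t(m)$ and $\kappa_t'$ from below independently of $m$. Trivially $\kappa_t''\ge t2^{2-t}$, and the proof is complete. \qed

\section{Concluding Remarks}

Inequality \eqref{g1} does not hold for $t=5$ with a positive constant independent of $m$. Indeed, let $m$ be a product of distinct primes congruent to $\pm2$ modulo $5$. The formula for $a_5$ in \cite{GKS} gives $a_5(m-1)=m\prod_{p\mid m}(1-1/p)$, and this product can be arbitrarily small. We have not treated $t=6$.

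Theorem \ref{T1} is exact, but Theorem \ref{T2} determines the best constants only asymptotically, and we have not made its absolute lower bound explicit. That bound cannot exceed $7/16$, since $a_{11}(5)=7$. It would be interesting to know the exact value of $\inf_{t,m}\kappa_t(m)$, and to find the analogues of \eqref{g2} and \eqref{g3} for the intermediate values of the BG-rank.

\end{document}
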